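\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Specialthm}{Theorem}
\renewcommand{\theSpecialthm}{\Alph{Specialthm}}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\sH{{\mathcal H}}
\def\sT{{\mathcal T}}
\def\sM{{\mathcal M}}
\def\sA{{\mathcal A}}
\def\sX{{\mathcal X}}
\def\oM{\overline{M}}
\def\soM{\overline{\mathcal M}}
\def\oX{\overline{X}}
\def\tE{\widetilde{E}}
\def\tN{\widetilde{N}}
\def\tU{\widetilde{U}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A Short Proof of Abelian Monodromy Extension]{A Short Proof of the Abelian Monodromy Extension Theorem for Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

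\begin{abstract}
We give a short proof of Cautis's theorem that the Deligne--Mumford space is the maximal compactification of the moduli space of pointed curves with the abelian monodromy extension (AME) property, and of the resulting criterion for extending moduli maps. The proof combines the Bers embedding with an elementary Liouville theorem for abelian coverings. We also prove the corresponding theorem for the Baily--Borel compactification of the moduli space of abelian varieties, without the original restriction to projective compactifications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties and stacks are complex. Suppose that a normal variety $S$ carries a family of smooth pointed curves over a dense Zariski open subset $U$. At which points of $S\setminus U$ do the fibres have a well defined stable limit?

For $2g-2+n>0$, write $\sM_{g,n}\subset\soM_{g,n}$ for the stacks of smooth and of stable $n$-pointed curves of genus $g$, and $M_{g,n}\subset\oM_{g,n}$ for their coarse spaces. We are asking where the rational map $S\dashrightarrow\oM_{g,n}$ is regular. On a curve it is regular everywhere, because $\oM_{g,n}$ is complete. On a surface it need not be. For example, the family $(\PP^1;0,a,b,\infty)$ over the complement of the three lines $ab(a-b)=0$ in $\C^2$ has modulus $a/b$, which has no limit at the origin. The work of de Jong and Oort \cite{JO} rules out such behaviour at normal crossings.

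\begin{thm}[de Jong--Oort]
If $S$ is smooth and $S\setminus U$ is a normal crossing divisor, then every morphism $U\to\sM_{g,n}$ extends to a morphism $S\to\oM_{g,n}$.
\end{thm}

Near a normal crossing the fundamental group of $U$ is abelian, whereas in the example the monodromy near the origin is free of rank two. Cautis \cite{C1} showed that monodromy is the only obstruction.

\begin{Specialthm}[Cautis]\label{thmA}
Let $U$ be a dense open subvariety of a normal variety $S$, and let $p\in S\setminus U$. For a morphism $f:U\to\sM_{g,n}$ the following are equivalent:
\begin{enumerate}
\item the induced map $S\dashrightarrow\oM_{g,n}$ is regular on a Zariski neighbourhood of $p$;
\item the local monodromy of $f$ around $p$ is virtually abelian.
\end{enumerate}
\end{Specialthm}

A compactification for which (2) implies (1) is said to have the abelian monodromy extension (AME) property. The main theorem of \cite{C1}, from which Theorem \ref{thmA} is derived there, says that $\oM_{g,n}$ is an AME compactification of $\sM_{g,n}$ and dominates every other one. This is Theorem \ref{thm:curves} below. Our purpose is to give a simpler proof of both statements.

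As in \cite{C1}, we resolve the rational map and show that it is constant on each exceptional component over $p$. The difficulty is that such a component may parametrize singular curves. Cautis defines monodromy for families of singular curves and controls it by cutting along vanishing cycles, using the structure of abelian subgroups of mapping class groups. He then proves isotriviality from Deligne's semisimplicity theorem, Torelli's theorem and an induction on $n$.

We avoid all of these steps by using a vector field to push an affine part of the exceptional component into $U$, where the curves are smooth. A virtually abelian covering of this affine part has no nonconstant bounded holomorphic functions. By Montel's theorem, any two of the displaced points therefore become arbitrarily close in Teichm\"uller space, so they have the same stable limit. The only facts about curves used in this argument are the Bers embedding and the quasiconformal description of the topology of $\oM_{g,n}$. Neither involves monodromy, and all $(g,n)$ are treated at once.

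Section \ref{s:def} recalls the definitions. Section \ref{s:crit} gives the argument just outlined as a general criterion, and section \ref{s:curves} deduces Theorems \ref{thm:curves} and \ref{thmA}. Section \ref{s:ab}, which is not needed for curves, shows that the Baily--Borel compactification is the maximal AME compactification of $\sA_g$. Maximality among projective compactifications is \cite[Theorem 5.1]{C1}, and the general case is left there as a problem.

\subsection{Sources of the ideas}

The Liouville theorem (Lemma \ref{lem:liouville}) is a special case of a theorem of Lin \cite{Li}, which parallels one of Lyons and Sullivan \cite{LS}; see the survey \cite{LZ}. We include a direct proof, modelled on the classical extremal argument for harmonic functions on abelian groups (compare \cite{DM}). The estimate (\ref{eq:earle}) is essentially due to Earle \cite{Ea}. The hypothesis of our criterion is a Carath\'eodory version of the hyperbolic embedding condition behind the extension theorems of Kobayashi--Ochiai \cite{KO} and Borel \cite{Bo}. For curves, maximality and the implication (1)$\Rightarrow$(2) come from the normal crossing boundary of $\soM_{g,n}$, as they do in \cite{C1}. To our knowledge Proposition \ref{prop:crit} and its application to these theorems are new. No result of \cite{C1} is used in the proofs.

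\section{Monodromy and the AME Property}\label{s:def}

The definitions in this section are those of \cite{C1}. Varieties are irreducible and separated. Neighbourhoods and limits refer to the analytic topology unless we say otherwise.

\subsection{Local monodromy}

Let $\sX$ be a separated Deligne--Mumford stack whose coarse space is a variety $X$. We assume that analytically $\sX=[\Omega/\Gamma]$, where $\Omega$ is a simply connected complex manifold and $\Gamma=\pi_1(\sX)$. Let $q:\Omega\to X$ be the projection.

Let $U$ be a dense open subvariety of a normal variety $S$. A morphism $f:U\to\sX$ determines a principal $\Gamma$-covering $\tU\to U$ and a holomorphic map $F:\tU\to\Omega$ lifting $f$. If $V\subset S$ is open and connected, then $V\cap U$ is connected by normality. The {\em monodromy on $V\cap U$} is the image of $\pi_1(V\cap U)\to\Gamma$, defined up to conjugacy.

The {\em local monodromy around $p$} is this group for a sufficiently small neighbourhood $V$ of $p$. Shrinking $V$ replaces the group by a subgroup. So the local monodromy is virtually abelian (has an abelian subgroup of finite index) exactly when the monodromy on $V\cap U$ is virtually abelian for some connected open $V\ni p$.

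\subsection{AME compactifications}

A {\em compactification} is a complete variety $\oX$ containing $X$ as a dense open subvariety. It is an {\em AME compactification of $\sX$} if, for all $U\subset S$ and $f$ as above, the map $S\dashrightarrow\oX$ is regular at every point around which the local monodromy is virtually abelian. It is {\em maximal} if the identity of $X$ extends to a morphism from $\oX$ to every other AME compactification. Two maximal AME compactifications map to each other, so they are isomorphic.

\begin{Remark}\label{rem:nc}
If $S$ is smooth and $S\setminus U$ is a normal crossing divisor, then all local monodromy groups are abelian. In this case $f$ extends to a morphism from $S$ to any AME compactification.
\end{Remark}

We will use Zariski's main theorem in the following form. A rational map from a normal variety to a complete variety is regular near $p$ if the closure of its graph has finite fibre over $p$.

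\section{A Criterion for the AME Property}\label{s:crit}

For a connected complex manifold $W$ put
$$c_W(x,y)=\sup\{|h(x)-h(y)| : h \text{ holomorphic on } W,\ |h|\le 1\}.$$
This variant of the Carath\'eodory pseudodistance is invariant under automorphisms of $W$. It is continuous by the Cauchy estimates.

\begin{prop}\label{prop:crit}
Let $\oX$ be a compactification of $X$. Suppose that for all sequences $x_k,y_k\in\Omega$ and all $\xi\in\oX$,
\begin{equation}\label{eq:star}
q(x_k)\to\xi\quad\text{and}\quad c_\Omega(x_k,y_k)\to0\qquad\Longrightarrow\qquad q(y_k)\to\xi. \tag{$*$}
\end{equation}
Then $\oX$ is an AME compactification of $\sX$.
\end{prop}

\begin{proof}
Let $f:U\to\sX$ and $p\in S\setminus U$ be given, together with a neighbourhood $V$ of $p$ such that the monodromy on $V\cap U$ is virtually abelian.

{\em Step 1: reduction to a divisor.} Take the closure of the graph of $U\to X$ in $S\times\oX$, blow up its fibre over $p$, and normalize. We obtain a normal variety $S'$, a proper morphism $\pi:S'\to S$ which is an isomorphism over $U$, and a morphism $f':S'\to\oX$ extending $U\to X$. The fibre $\pi^{-1}(p)$ has pure codimension one. By Zariski's main theorem it suffices to prove that $f'$ is constant on each irreducible component $D$ of this fibre.

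Since $S'$ is normal, it is smooth at the generic point of $D$. Also, $D$ is a component of $S'\setminus U$. So we can choose a smooth affine open subvariety $W\subset S'$ meeting $D$, and a regular function $z$ on $W$ with $dz$ nowhere zero, such that
$$E:=D\cap W=\{z=0\}\qquad\text{and}\qquad W\setminus E\subset U.$$
We will show that $f'$ is constant on the smooth affine variety $E$.

{\em Step 2: pushing $E$ into $U$.} As $W$ is affine, it has a regular vector field $\theta$ with $\theta(z)=1$. Its local flow $\phi_t$, for real $t$, consists of holomorphic maps, and $z(\phi_t(e))=t$ for $e\in E$. Thus $\phi_t(e)\in U$ when $t\neq0$. The pairs $(e,t)$ for which $\phi_t(e)$ is defined and lies in $\pi^{-1}(V)$ form an open neighbourhood of $E\times\{0\}$ in $E\times\R$. Hence there is a continuous function $\epsilon:E\to(0,\infty)$ for which we have a map
$$N:=\{(e,t): 0<t<\epsilon(e)\}\longrightarrow V\cap U,\qquad (e,t)\mapsto\phi_t(e).$$

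Pull back $\tU$ along this map and choose a connected component $\tN$. It is a Galois covering of $N$ whose group is a subgroup of the monodromy on $V\cap U$, and so is virtually abelian. Since $N\cong E\times(0,1)$ over $E$, we can write
$$\tN=\{(x,t)\in\tE\times\R: 0<t<\epsilon(\bar x)\},$$
where $\tE\to E$, $x\mapsto\bar x$, is a connected Galois covering with the same group. Denote the composition $\tN\to\tU\xrightarrow{F}\Omega$ by $(x,t)\mapsto F_t(x)$. Each $F_t$ is holomorphic, because a continuous lift of a holomorphic map to a covering space is holomorphic. Its domain contains any given compact subset of $\tE$ once $t$ is small. Moreover
\begin{equation}\label{eq:limit}
q(F_t(x))=f'(\phi_t(\bar x))\longrightarrow f'(\bar x)\qquad\text{as } t\to0.
\end{equation}

{\em Step 3: passing to the limit.} Fix $x,y\in\tE$. We claim that $c_\Omega(F_t(x),F_t(y))\to0$ as $t\to0$. Otherwise there are $\delta>0$, times $t_k\to0$ and holomorphic functions $h_k$ on $\Omega$ with $|h_k|\le1$ such that
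$$|h_k(F_{t_k}(x))-h_k(F_{t_k}(y))|\ge\delta.$$
By Montel's theorem a subsequence of $h_k\circ F_{t_k}$ converges to a bounded holomorphic function on all of $\tE$. This function separates $x$ and $y$, contradicting Lemma \ref{lem:liouville} below.

The claim, (\ref{eq:limit}) and (\ref{eq:star}) now give $f'(\bar x)=f'(\bar y)$.
\end{proof}

\begin{lem}[Lin]\label{lem:liouville}
Let $E$ be a smooth affine variety and $\tE\to E$ a connected Galois covering whose group $G$ is virtually abelian. Then every bounded holomorphic function on $\tE$ is constant.
\end{lem}

\begin{proof}
Let $A\subset G$ be abelian of finite index. We first observe that a bounded, continuous, $A$-invariant plurisubharmonic function $u$ on $\tE$ is constant. Indeed, $\max_{\gamma\in G}u\circ\gamma$ is a maximum of finitely many functions, and it descends to a bounded plurisubharmonic function on $E$. This is constant, since any two points of $E$ lie on an irreducible curve, and bounded subharmonic functions on a compact Riemann surface minus a finite set are constant. So $u$ attains its supremum, and the maximum principle applies.

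Fix $a\in A$ and let $u(x)=c_{\tE}(ax,x)$. This function is bounded and continuous. It is a supremum of moduli of holomorphic functions, hence plurisubharmonic. It is $A$-invariant because $A$ commutes with $a$. Thus $u$ is a constant $m$.

By Montel's theorem the supremum defining $u$ at a chosen point is attained by some $h$ with $|h|\le1$. The modulus of $h(ax)-h(x)$ then has its maximum $m$ at that point, so $h(ax)-h(x)$ is a constant $\lambda$ with $|\lambda|=m$. Now $h(a^kx)-h(x)=k\lambda$ is bounded in $k$, which forces $m=0$.

Every bounded holomorphic function $h$ on $\tE$ is therefore $A$-invariant. By the first paragraph $|h|$ is constant, and hence so is $h$.
\end{proof}

\section{The Moduli Space of Pointed Curves}\label{s:curves}

We now take $\sX=\sM_{g,n}$, so that $\Omega$ is the Teichm\"uller space $\sT=\sT_{g,n}$ and $\Gamma$ is the mapping class group. Let $C_x$ be the pointed curve corresponding to $x\in\sT$. Our goal is \cite[Theorem 4.1]{C1}.

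\begin{thm}[Cautis]\label{thm:curves}
The stack $\sM_{g,n}$ has a unique maximal AME compactification, namely $\oM_{g,n}$.
\end{thm}

\subsection{Two Facts from Teichm\"uller Theory}

\subsubsection{The Bers embedding}\label{ss:bers}

See \cite[Chapter 6]{Hu}. Let $Q$ be the Banach space of holomorphic functions $\varphi$ on the lower half plane for which $\|\varphi\|=\sup_w|\im w|^2|\varphi(w)|$ is finite. For each $x\in\sT$, the Bers embedding based at $x$ is a holomorphic map $\beta_x:\sT\to Q$ with $\beta_x(x)=0$ and the following properties.
\begin{itemize}
\item (Kraus--Nehari) $\|\beta_x(y)\|\le 3/2$ for all $y\in\sT$.
\item (Ahlfors--Weill) If $\|\beta_x(y)\|<1/2$, then there is a quasiconformal homeomorphism of pointed curves $C_x\to C_y$ whose Beltrami coefficient has supremum norm $2\|\beta_x(y)\|$.
\end{itemize}

\subsubsection{Convergence to a stable curve}\label{ss:conv}

A {\em contraction} of a smooth pointed curve onto a stable pointed curve $C$ is a continuous surjection which matches the marked points, collapses one simple closed curve to each node, and is an orientation preserving homeomorphism elsewhere. Let $C^\circ$ be $C$ with its nodes and marked points removed.

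Smooth curves $C_k$ converge to $C$ in $\oM_{g,n}$ if and only if, for large $k$, there are contractions $\kappa_k:C_k\to C$ such that the quasiconformal dilatation of $\kappa_k^{-1}$ tends to $1$ uniformly on each compact subset of $C^\circ$. This is the classical description of the topology inherited from augmented Teichm\"uller space; see \cite{Ab} and \cite[Theorem 6.1]{Mo}. That topology agrees with the analytic topology of $\oM_{g,n}$ by \cite{Ha} or \cite{HK}.

\subsection{Proof of Theorem \ref{thm:curves}}

\subsubsection{Part I: the AME property}

We check (\ref{eq:star}). For each $w$, the function $y\mapsto\frac23|\im w|^2\beta_x(y)(w)$ is holomorphic on $\sT$, bounded by $1$, and zero at $x$. Hence
\begin{equation}\label{eq:earle}
\|\beta_x(y)\|\le\tfrac32\,c_{\sT}(x,y)\qquad\text{for all } x,y\in\sT.
\end{equation}
Suppose that $C_{x_k}\to C$ in $\oM_{g,n}$ and $c_\sT(x_k,y_k)\to0$. By (\ref{eq:earle}) and \ref{ss:bers}, for large $k$ there are quasiconformal homeomorphisms of pointed curves $\psi_k:C_{y_k}\to C_{x_k}$ with dilatations tending to $1$. If the contractions $\kappa_k:C_{x_k}\to C$ are as in \ref{ss:conv}, then so are $\kappa_k\circ\psi_k:C_{y_k}\to C$. Thus $C_{y_k}\to C$, and Proposition \ref{prop:crit} applies.

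\subsubsection{Part II: maximality}

Let $\oX$ be any AME compactification of $\sM_{g,n}$. The stack $\soM_{g,n}$ is smooth with normal crossing boundary. Choose an \'etale atlas $Y\to\soM_{g,n}$ with $Y$ a disjoint union of smooth varieties. Remark \ref{rem:nc} gives a morphism $Y\to\oX$. Its two pullbacks to the smooth scheme $Y\times_{\soM_{g,n}}Y$ agree on the dense open part lying over $\sM_{g,n}$, hence everywhere. So it descends to $\soM_{g,n}$, and then factors through the coarse space. The resulting morphism $\oM_{g,n}\to\oX$ extends the identity of $M_{g,n}$. \qed

\subsection{Proof of Theorem \ref{thmA}}

The implication (2)$\Rightarrow$(1) is the AME property. Conversely, suppose that the map is regular at $p$, with value $[C]$. Over a neighbourhood of $[C]$, the map $\soM_{g,n}\to\oM_{g,n}$ has the form $[B/G]\to B/G$. Here $G=\Aut(C)$ is finite and $B$ is a ball in which the smooth curves form the complement $B^*$ of $k$ coordinate hyperplanes \cite[Chapters XI--XII]{ACG}.

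Choose a connected neighbourhood $V$ of $p$ which maps into $B/G$. Then $V\cap U\to\sM_{g,n}$ factors through $[B^*/G]$, whose fundamental group contains $\pi_1(B^*)\cong\Z^k$ with finite index. So the monodromy on $V\cap U$ is virtually abelian. \qed

\section{The Moduli Space of Abelian Varieties}\label{s:ab}

Let $\sA_g$ be the stack of principally polarized abelian varieties of dimension $g$. Now $\Omega$ is the Siegel upper half space $\sH_g$ and $\Gamma=Sp_{2g}(\Z)$. Write $A_g^{BB}=A_g\sqcup A_{g-1}\sqcup\dots\sqcup A_0$ for the Baily--Borel compactification.

\begin{thm}\label{thm:ab}
The variety $A_g^{BB}$ is an AME compactification of $\sA_g$, and it is maximal among all AME compactifications, projective or not.
\end{thm}

\subsection{Facts about the Boundary}

\subsubsection{The Satake topology}\label{ss:satake}

See \cite[II.6]{Fr} or \cite[\S5]{Na}. A sequence in $A_g$ converges to $[Z']\in A_h\subset A_g^{BB}$ if and only if it has representatives $Z_k\in\sH_g$ such that the upper left $h\times h$ block of $Z_k$ tends to $Z'$ and the lower right $(g-h)\times(g-h)$ block of $(\im Z_k)^{-1}$ tends to $0$.

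\subsubsection{Toroidal compactifications}\label{ss:tor}

See \cite{AMRT}, \cite{Na} and \cite[Chapters IV--V]{FC}. Let $A$ be the quotient of $\sH_g$ by the principal congruence subgroup of level $3$. Its Baily--Borel compactification $A^{BB}$ is normal, and $A_g^{BB}=A^{BB}/Sp_{2g}(\Z/3)$. The strata of $A^{BB}$ are smooth and irreducible. The closure of each stratum contains a {\em cusp}, that is, a zero-dimensional stratum.

There is a smooth projective toroidal compactification $Y$ of $A$ with simple normal crossing boundary. The natural morphism $\mu:Y\to A^{BB}$ has the following properties.
\begin{itemize}
\item[(a)] Each stratum of $Y$ maps submersively onto a stratum of $A^{BB}$.
\item[(b)] If $b$ is a cusp, the components of $\mu^{-1}(b)$ are smooth projective toric varieties. Some neighbourhood of $\mu^{-1}(b)$ has an unramified covering whose part over $A$ is an open subset of $\sH_g/\Lambda$, where $\Lambda$ is the abelian group of translations attached to $b$.
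\end{itemize}

\subsection{Proof of Theorem \ref{thm:ab}}

\subsubsection{Part I: the AME property}

We check (\ref{eq:star}), which here amounts to the hyperbolic embedding property of \cite{KO,Bo}. Let $Z_k=X_k+iY_k$ be as in \ref{ss:satake}, and suppose that $c_{\sH_g}(Z_k,W_k)\to0$. Since $c_{\sH_g}$ is $\Gamma$-invariant, this choice of representatives is no restriction. Write
$$W_k=Z_k+Y_k^{1/2}R_kY_k^{1/2}.$$
The automorphism $Z\mapsto Y_k^{-1/2}(Z-X_k)Y_k^{-1/2}$ takes $Z_k$ to $iI$ and $W_k$ to $iI+R_k$. So $c_{\sH_g}(iI,iI+R_k)\to0$. As $\sH_g$ is biholomorphic to a bounded domain, $R_k\to0$.

The $(j,l)$ entry of $W_k-Z_k$ has modulus at most $\|R_k\|\sqrt{(Y_k)_{jj}(Y_k)_{ll}}$, where $\|\cdot\|$ is the operator norm. This tends to $0$ for $j,l\le h$. For large $k$ we also have $\im W_k\ge\frac12Y_k$, so $0<(\im W_k)^{-1}\le2Y_k^{-1}$. Hence $W_k$ satisfies the conditions of \ref{ss:satake} with the same limit, and Proposition \ref{prop:crit} applies.

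\subsubsection{Part II: maximality}

Let $\oX$ be an AME compactification of $\sA_g$. It is enough to prove that the natural map $\psi:A^{BB}\dashrightarrow\oX$ is regular, since it then descends to the quotient $A_g^{BB}$. By Remark \ref{rem:nc}, $\nu=\psi\circ\mu$ is regular on $Y$. The closure of the graph of $\psi$ is the image of $(\mu,\nu)$, so $\psi$ is regular at $b$ whenever $\nu(\mu^{-1}(b))$ is finite.

First let $b$ be a cusp and $T$ a component of $\mu^{-1}(b)$. Being smooth, projective and toric, $T$ is simply connected. A small tubular neighbourhood $O$ of $T$ therefore lifts to the covering in (b), and the monodromy on $O\cap A$ lies in $\Lambda$. By Lemma \ref{lem:contract} below, $\nu(T)$ is a point. Thus $\psi$ is regular on a Zariski neighbourhood of every cusp, and consequently at all points of a dense open subset of every stratum.

Now let $b$ be any point of a stratum $\Sigma$, and let $y,y'\in\mu^{-1}(b)$. By (a) there are continuous sections $s,s'$ of $\mu$ over a neighbourhood of $b$ in $\Sigma$ with $s(b)=y$ and $s'(b)=y'$. On a dense subset of this neighbourhood $\nu\circ s=\psi=\nu\circ s'$. By continuity $\nu(y)=\nu(y')$, so $\psi$ is regular at $b$. \qed

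\medskip

When $T$ is a curve, a version of the next lemma is obtained in \cite[Lemma 2.4]{C2} by blowing up and contracting. We use a cone instead.

\begin{lem}\label{lem:contract}
Let $T\subset Y$ be a closed subvariety with a connected neighbourhood $O$ such that the monodromy on $O\cap A$ is abelian. Then $\nu(T)$ is a point.
\end{lem}

\begin{proof}
Embed $Y$ in $\PP^r$ and cut out $T$ by forms $P_1,\dots,P_l$ of a common degree $d\ge1$. Let $S^\circ$ consist of the pairs $(x,s)$, with $x\in\C^{r+1}\setminus\{0\}$ and $s=(s_{ij})\in\C^{l(r+1)}$, such that
$$[x]\in Y\qquad\text{and}\qquad P_i(x)=\sum_{j=0}^r s_{ij}x_j^d\quad(1\le i\le l).$$
This is a bundle of affine spaces over the punctured cone on $Y$, hence a smooth variety. Let $S$ be the normalization of its closure in affine space, and let $K\subset S$ be the finite set lying over $(0,0)$. The open subvariety $U\subset S^\circ$ where $[x]\in A$ maps to $\sA_g$.

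If $(x,s)\in S^\circ$ and $s$ is small, then all the ratios $|P_i(x)|/\max_j|x_j|^d$ are small. Since $Y\setminus O$ is compact, this forces $[x]\in O$. The local monodromy around each point of $K$ is thus abelian, and the map $(x,s)\mapsto\nu([x])$ extends regularly across $K$.

For $[x]\in T$, the points $(\lambda x,0)$ lie in $S^\circ$ and all map to $\nu([x])$. As $\lambda\to0$ they accumulate at a point of $K$, because normalization is proper. So $\nu(T)$ lies in the finite image of $K$. Since $T$ is connected, $\nu(T)$ is a point.
\end{proof}

\section{Two closing remarks}

\subsection{Where is commutativity used?}

In Proposition \ref{prop:crit} it enters only through Lemma \ref{lem:liouville}. Lin's theorem gives the same conclusion for virtually nilpotent groups \cite[Theorem 1.6 and Corollary 1.14]{LZ}, so (\ref{eq:star}) also yields extension under virtually nilpotent local monodromy. The lemma is false for solvable groups \cite{LS}.

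\subsection{Why bounded functions?}

The Kobayashi distance cannot replace $c_\Omega$ in (\ref{eq:star}). A smooth Kobayashi hyperbolic surface $X=\oX\subset\PP^3$ is simply connected and satisfies the Kobayashi version of (\ref{eq:star}). However, the projection to $X$ from its punctured affine cone has trivial monodromy and does not extend over the vertex.

\end{document}
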